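# Components of affine Deligne–Lusztig varieties from a single trace

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sadhukhan showed that the orbits of top-dimensional components of many affine Deligne–Lusztig varieties in the affine flag variety are counted by weight multiplicities of Demazure modules. We give a short direct proof. The number of orbits is a leading coefficient of the principal series character of the affine Hecke algebra, and to leading order that algebra is the algebra of Demazure operators. We also give short proofs of the other two main theorems of his paper. The method weakens the depth hypothesis and yields a closed formula for the components of virtual dimension.

## 1. Results

### Notation

Let $G$ be a split connected reductive group over a non-archimedean local field $F$. Let $\Lambda$ be its cocharacter lattice, $\alpha_i$ its simple roots and $\rho$ the half-sum of the positive roots. Let $W$ be the Weyl group, with simple reflections $s_i$ and longest element $w_0$. Let $h$ be the largest Coxeter number of a simple factor. Put $\operatorname{depth}(\lambda)=\min_i\langle\alpha_i,\lambda\rangle$.

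As in [Sa], the base alcove lies in the dominant chamber. If $x,y\in W$, $\lambda$ is dominant, and either $y=1$ or $\lambda$ is regular, then in $\widetilde W=\Lambda\rtimes W$ we have
$$\ell(xt^\lambda y)=\ell(x)+\langle2\rho,\lambda\rangle-\ell(y).\tag{1}$$

Let $I$ be the corresponding Iwahori subgroup and $\sigma$ the Frobenius. For $w\in\widetilde W$ and $b\in G(\breve F)$ put
$$X_w(b)=\{gI:g^{-1}b\sigma(g)\in IwI\}.$$
Write $[b]$ for the $\sigma$-conjugacy class of $b$, $\nu(b)$ for its dominant Newton point and $J_b(F)$ for its $\sigma$-centralizer. Let $\Sigma_w(b)$ be the $J_b(F)$-set of top-dimensional irreducible components of $X_w(b)$, and let $N_w(b)$ be its number of orbits. For $w=xt^\lambda$ with $\lambda$ dominant, all components are top-dimensional, by (F4) below.

Let $V_x(\lambda)$ be the Demazure module of the dual group generated by a vector of extremal weight $x\lambda$. The Demazure crystals $B_x(\infty)\subseteq B(\infty)$ of the dual group are given by $B_1(\infty)=\{b_\infty\}$ and $B_{s_ix}(\infty)=\bigcup_{a\ge0}\tilde f_i^aB_x(\infty)$ for $s_ix>x$.

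Fix a reduced word $\mathbf i=(i_1,\dots,i_L)$ for $w_0$, and put $\beta_j=s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}$. An *increasing path* from $1$ to $x$ in the double Bruhat graph is a sequence $1=v_0,\dots,v_L=x$ in which either $v_j=v_{j-1}s_{\beta_j}$ (an *edge* at $j$) or $v_j=v_{j-1}$. It is *longest* if it has the largest possible number of edges. A *labeling* gives each edge an integer $n_j\ge0$, with $n_j\ge1$ if $v_j<v_{j-1}$. Its *weight* is $\sum n_j\beta_j^\vee$.

### The theorems

The following are the three main theorems of Sadhukhan [Sa].

**Theorem A.** *Lusztig's parametrization gives a weight-negating bijection from $B_x(\infty)$ to the set of labeled longest increasing paths from $1$ to $x$.*

**Theorem B.** *Let $w=xt^\lambda$ with $\lambda$ dominant. Suppose that $X_w(b)\ne\emptyset$ and $\operatorname{depth}(\lambda)\ge\langle3\rho,\lambda-\nu(b)\rangle$. Then*
$$N_w(b)=\dim V_x(\lambda)_{\nu(b)}.$$

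**Theorem C.** *Let $w=xt^\lambda y$ with $\operatorname{depth}(\lambda)\ge2h$, and suppose that $X_w(b)\neq\emptyset$.*

*(i) There is an explicit finite family $(a_Pt^{\gamma_P})_{P\in\mathscr P_b^{\rm top}}$, with $a_P\in W$ and $\gamma_P$ dominant, and a $J_b(F)$-equivariant bijection*
$$\Sigma_w(b)\simeq\bigsqcup_{P\in\mathscr P_b^{\rm top}}\Sigma_{a_Pt^{\gamma_P}}(b).$$

*(ii) If $\operatorname{depth}(\lambda)\ge2h+\langle3\rho,\lambda-\nu(b)\rangle$, then*
$$N_w(b)=\sum_{P\in\mathscr P_b^{\rm top}}\dim V_{a_P}(\gamma_P)_{\nu(b)}.$$

### Previous proofs and what is new

The only earlier proofs I know are those in [Sa].

**Theorem B** is obtained there in three stages. Schremmer's theorem [Sc1, Cor. 5.9], proved by analysing semi-infinite orbits, turns components into paths in the double Bruhat graph. (A Hecke algebra route to these paths is in [Sc2].) Theorem A then turns paths into crystal elements. Finally, the inequalities of the string polytope turn crystal elements into weight multiplicities.

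The main contribution of this paper is to replace all three stages by one trace, computed in two bases (§§3–4). No graph, crystal or polytope appears.

**Theorem C** is proved in [Sa] by stratifying an auxiliary variety of tuples of flags. We obtain the same family directly from ordinary Deligne–Lusztig reduction (§5).

**Theorem A** is deduced in [Sa] from Fujita's theorem on faces of string polytopes [Fu], the Schützenberger involution and Morier-Genoud's formula [MG]. We replace these by an induction on $\ell(x)$ (§6). Theorem A is no longer needed for B or C.

The method also gives two extensions. First, the conclusion of Theorem B holds if its depth hypothesis is replaced by the following condition on $\nu=\nu(b)$:
$$\nu\text{ is dominant regular, and }\ \lambda-\nu=\sum_i d_i\alpha_i^\vee\ \text{ with }\ 0\le d_i<\langle\alpha_i,\lambda\rangle\text{ for all }i.\tag{$*$}$$
Second, under $(*)$ there is a closed formula for the components of virtual dimension for every $xt^\lambda y$ (Theorem D in §7).

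## 2. Standard facts

We use the following general facts about $X_w(b)$. See [HNY, §2] for an account covering both equal and mixed characteristic. Put $\dim\emptyset=-\infty$. The Newton point $\nu(w)$ of $w\in\widetilde W$ is the dominant conjugate of $\xi/n$, where $w^n=t^\xi$.

**(F1) Deligne–Lusztig reduction** ([GH, §2.5], [HZZ, Prop. 3.3.1]). Let $s$ be a simple affine reflection.

- Suppose that $w'=sws$ has the same length as $w$, or that $w'$ is conjugate to $w$ by an element of length zero. Then $X_w(b)$ and $X_{w'}(b)$ are equivariantly homeomorphic.
- Suppose that $\ell(sws)=\ell(w)-2$. Up to equivariant homeomorphism, $X_w(b)$ is the disjoint union of a closed $\mathbb A^1$-bundle over $X_{sws}(b)$ and an open $\mathbb G_m$-bundle over $X_{ws}(b)$.

In the second case it follows that
$$\dim X_w(b)=1+\max_{w'\in\{sws,\,ws\}}\dim X_{w'}(b),$$
and that $\Sigma_w(b)$ is the disjoint union of the $\Sigma_{w'}(b)$ for the $w'$ attaining the maximum. This case is often stated with $sw$ in place of $ws$, which is equivalent by the first case.

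**(F2) Reduction to minimal length** ([HN], [He14, Thm. 2.3]). By conjugations by simple reflections that never increase length, any $w$ can be brought to an element $ug$ of minimal length in its conjugacy class, of the following form. The element $u$ lies in a finite parabolic subgroup $W_K$, where $K$ is a set of simple affine reflections. The element $g$ is shortest in $W_Kg$, and it satisfies $gKg^{-1}=K$ and $\ell(g^n)=n\ell(g)$ for all $n\ge1$. We call such an element $ug$ *terminal*.

**(F3) Minimal length elements** ([He14, Thms. 3.5, 3.7, 4.8]). Every class $[b]$ contains an element of $\widetilde W$. If $w$ has minimal length in its conjugacy class, then $X_w(b)\ne\emptyset$ exactly when $[b]=[w]$. In that case $\dim X_w(b)=\ell(w)-\langle2\rho,\nu(b)\rangle$ and $N_w(b)=1$, the variety being induced from a classical Deligne–Lusztig variety.

**(F4) Dominant translation parts** ([He21, Thm. 4.2], [MV]). Let $\lambda$ be dominant and $X_{xt^\lambda}(b)\neq\emptyset$. By Mazur's inequality $\nu(b)\le\lambda$, with equality only if $[b]=[t^\lambda]$. The variety is equidimensional of dimension
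$$\ell(x)+\langle\rho,\lambda-\nu(b)\rangle-\tfrac12\operatorname{def}(b).$$
The defect $\operatorname{def}(b)$ is zero when $b$ is a translation.

The proof in [Sa] also uses (F4), and (F1)–(F3) are the general tools underlying it.

We note one consequence. If $\nu(w)$ is regular, then $w$ commutes with the regular translation $w^n$, so $w$ is itself a translation. By (F3), a class with regular Newton point $\nu$ therefore equals $[t^\nu]$, with $\nu\in\Lambda$.

## 3. The number of components is read from a trace

Let $H$ be the affine Hecke algebra over $\mathbb Q(z)$. It has basis $(T_w)_{w\in\widetilde W}$ and relations $T_s^2=zT_s+1$ and $T_wT_{w'}=T_{ww'}$ when lengths add. These give
$$
\begin{aligned}
T_{sws}&=T_s^{\pm1}T_wT_s^{\mp1}&&\text{if }\ell(sws)=\ell(w),\\
T_sT_wT_s^{-1}&=T_{sws}+zT_{ws}&&\text{if }\ell(sws)=\ell(w)-2.
\end{aligned}\tag{2}
$$
In the first line the upper signs apply if $sw>w$, and the lower signs otherwise.

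We recall Bernstein's presentation [Lu89, §3]. The algebra $H$ contains the group algebra $R=\mathbb Q(z)[\Lambda]$, with $e^\lambda=T_{t^\lambda}$ for dominant $\lambda$. It is a free left $R$-module with basis $(T_v)_{v\in W}$, and
$$T_{s_i}f=s_i(f)T_{s_i}+z\,\frac{f-s_i(f)}{1-e^{-\alpha_i^\vee}}\qquad(f\in R).\tag{3}$$

For $A\in H$, let $\chi(A)\in R$ be the trace of right multiplication by $A$ on this free module. This is the character of the universal principal series. It is invariant under conjugation. We write $[e^\nu]f$ for the coefficient of $e^\nu$ in $f$.

By (3), right multiplication by $e^\lambda$ is triangular, with diagonal entries $e^{v\lambda}$. All translations in one $W$-orbit have the same length, so by (2) the corresponding basis elements are conjugate. Hence, for every $\xi\in\Lambda$,
$$T_{t^\xi}\text{ has eigenvalues }e^{v\xi}\quad(v\in W).\tag{4}$$

**Lemma 1.** *If $w$ is terminal, every exponent occurring in $\chi(T_w)$ lies in $W\nu(w)$.*

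*Proof.* Write $w=ug$ as in (F2). Then $T_w=T_uT_g$, and $T_gT_sT_g^{-1}=T_{gsg^{-1}}$ for $s\in K$. Since $W_K$ is finite and normalized by $g$, we may choose $n\ge1$ such that $w^n=g^n$ is a translation $t^\xi$ centralizing $K$. Then
$$T_w^n=A\,T_g^n=A\,T_{t^\xi},$$
where $A$ lies in the Hecke algebra of $W_K$ and commutes with $T_{t^\xi}$.

Let $k=\overline{\mathbb Q(z)}$, and take eigenvalues in an algebraically closed field containing $k[\Lambda\otimes\mathbb Q]$. The eigenvalues of $A$ lie in $k$, because $A$ belongs to a finite-dimensional $\mathbb Q(z)$-algebra. By (4), each eigenvalue of $T_w^n$ lies in some $ke^{v\xi}$. So each eigenvalue of $T_w$ lies in some $ke^{v\xi/n}$. Summing the eigenvalues proves the lemma. ∎

The next proof is the induction behind He's theorems relating dimensions and components to class polynomials ([He14, Thm. 6.1], [He16, Thm. 2.19]). Lemma 1 lets us run it with an explicit trace. For the general duality between class polynomials and traces, see [CH].

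**Proposition 2.** *Let $\nu\in\Lambda$ be dominant regular and $b=t^\nu$. Put $f_w=[e^\nu]\chi(T_w)$. Then $f_w\in\mathbb Z_{\ge0}[z]$, and $f_w=0$ exactly when $X_w(b)=\emptyset$. Otherwise $N_w(b)$ is the leading coefficient of $f_w$, and*
$$\dim X_w(b)=\tfrac12\bigl(\ell(w)+\deg f_w\bigr)-\langle\rho,\nu\rangle.$$

*Proof.* Induct on $\ell(w)$. By (F1) and (2), the assertion is unchanged by a length-preserving conjugation by a simple reflection. By (F2), we may therefore assume that $w$ is terminal or that $\ell(sws)=\ell(w)-2$ for some $s$.

Suppose that $w$ is terminal. If $\nu(w)\ne\nu$, then $f_w=0$ by Lemma 1, and $X_w(b)=\emptyset$ by (F3). If $\nu(w)=\nu$, then $w$ is a translation $t^{v\nu}$, so $f_w=1$ by (4). By (F3), the variety has dimension $0$ and one orbit of components, as required.

Suppose that $\ell(sws)=\ell(w)-2$. Then $f_w=f_{sws}+zf_{ws}$ by (2). Equivalently,
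$$z^{\ell(w)}f_w=z^2\bigl(z^{\ell(sws)}f_{sws}+z^{\ell(ws)}f_{ws}\bigr).$$
By induction both summands have nonnegative coefficients, so nothing cancels. Thus half the degree of $z^{\ell(w)}f_w$ obeys the recursion that (F1) gives for $\dim X_w(b)$, and its leading coefficient obeys the one for $N_w(b)$. ∎

## 4. Proof of Theorem B

Let $\mathcal K$ be the fraction field of $\mathbb Z[\Lambda]$. The twisted group algebra $\mathcal K\rtimes W$ acts on $\mathcal K$ and contains the Demazure operators
$$D_i=\frac1{1-e^{-\alpha_i^\vee}}+\frac1{1-e^{\alpha_i^\vee}}\,s_i.$$
They satisfy $D_i^2=D_i$ and the braid relations. Their products $D_v$ along reduced words are triangular with respect to the basis $W$, and form a left $\mathcal K$-basis of $\mathcal K\rtimes W$. The Demazure character formula (see [Ka]) is
$$\operatorname{ch}V_x(\lambda)=D_x(e^\lambda).$$

Put $E_v=z^{-\ell(v)}T_v$ for $v\in W$, and $E_i=E_{s_i}$. The relations of $H$ become
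$$
E_if=s_i(f)E_i+\frac{f-s_i(f)}{1-e^{-\alpha_i^\vee}},\qquad
E_vE_i=\begin{cases}E_{vs_i}&\text{if }vs_i>v,\\E_v+z^{-2}E_{vs_i}&\text{if }vs_i<v.\end{cases}\tag{5}
$$
The $D_v$ satisfy the same relations with $z^{-1}=0$. This is the familiar degeneration of Demazure–Lusztig operators [Lu85].

**Lemma 3.** *Let $E$ be a noncommutative polynomial in the $E_i$ with integer coefficients, and let $D$ be the same polynomial in the $D_i$. If $\lambda,\nu\in\Lambda$ satisfy $(*)$, then*
$$[e^\nu]\chi(Ee^\lambda)\ \in\ [e^\nu]D(e^\lambda)+z^{-1}\mathbb Z[z^{-1}].$$

*Proof.* Use (5) to compute the matrix of right multiplication by $Ee^\lambda$ in the basis $(E_v)$. Its entries lie in $\mathbb Z[z^{-1}][\Lambda]$. At $z^{-1}=0$ it becomes the matrix of right multiplication by $De^\lambda$ on $\mathcal K\rtimes W$, in the basis $(D_v)$.

We compute the trace of the latter map in the basis $W$ instead. Write $D=\sum_uc_uu$ with $c_u\in\mathcal K$. The coefficient of $v$ in $vDe^\lambda$ is $v(c_1)e^{v\lambda}$. Therefore
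$$\chi(Ee^\lambda)\big|_{z^{-1}=0}=\sum_{v\in W}v(c_1)\,e^{v\lambda},\qquad\text{while}\qquad D(e^\lambda)=\sum_{v\in W}c_v\,e^{v\lambda}.\tag{6}$$
The two sums have the same term at $v=1$. We show that no other term contributes to $e^\nu$.

Every $c_v$ and every $v(c_1)$ is an integer polynomial in the elements $(1-e^{\pm\beta})^{-1}$, where $\beta$ runs over the positive coroots. Expand these as
$$\frac1{1-e^{-\beta}}=\sum_{m\ge0}e^{-m\beta},\qquad\frac1{1-e^{\beta}}=-\sum_{m\ge1}e^{-m\beta}.$$
Then the $v$-th term of either sum in (6) involves only exponents $\le v\lambda$. If $v\neq1$, choose $s_i\le v$. Then
$$v\lambda\le s_i\lambda=\lambda-\langle\alpha_i,\lambda\rangle\alpha_i^\vee .$$
Since $d_i<\langle\alpha_i,\lambda\rangle$, we have $\nu\not\le v\lambda$. ∎

**Proof of Theorem B.** Put $\nu=\nu(b)$ and $\lambda-\nu=\sum d_i\alpha_i^\vee$. By (F4), all $d_i\ge0$.

*Case 1: $\nu\neq\lambda$.* The depth hypothesis gives $\langle\alpha_i,\lambda\rangle\ge3\sum_jd_j>2d_i$. Hence $\langle\alpha_i,\nu\rangle\ge\langle\alpha_i,\lambda\rangle-2d_i>0$, and $(*)$ holds. From here on, only $(*)$ is needed in place of the depth hypothesis.

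As $\nu$ is regular, we may take $b=t^\nu$. By (1), $T_w=z^{\ell(x)}E_xe^\lambda$. Lemma 3 and the Demazure character formula give
$$f_w=\dim V_x(\lambda)_\nu\cdot z^{\ell(x)}+\text{terms of lower degree}.$$
Comparing the dimension formulas in (F4) and Proposition 2 shows that $\deg f_w=\ell(x)$. So $N_w(b)=\dim V_x(\lambda)_\nu$ by Proposition 2.

*Case 2: $\nu=\lambda$.* Here $\lambda$ may be singular. Since $\dim V_x(\lambda)_\lambda=1$, we must show that $N_w(b)=1$.

We claim that for every $w'\in\widetilde W$,
$$\dim X_{w'}(b)\le\ell(w')-\langle2\rho,\nu\rangle,\quad\text{and equality implies }N_{w'}(b)=1.$$
For terminal elements this is (F3). The general case follows by induction from (F1) and (F2), because in a reduction step only the branch $w's$ can attain the bound. By (F4), $[b]=[t^\lambda]$ and equality holds for $w'=xt^\lambda$. ∎

## 5. Proof of Theorem C

We use the family of [Sa], which refines a construction of He [He21].

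Let $\mu=2\rho^\vee$ be the sum of the positive coroots. Fix a reduced expression $t^\mu y=r_1\cdots r_m\tau$, with simple affine reflections $r_j$ and $\ell(\tau)=0$. Let $\mathscr P$ be the set of sequences $P=(v_m,\dots,v_0)$ with $v_m=\tau xt^{\lambda-\mu}$ and
$$v_{j-1}=r_jv_j\ \text{ if }r_jv_j>v_j,\qquad v_{j-1}\in\{r_jv_j,\ v_j\}\ \text{ if }r_jv_j<v_j.\tag{7}$$
Let $\delta_P$ be the number of steps of the second kind. There are at most $2^m$ such sequences.

**The shape of $v_j$.** Each $v_j$ equals $uxt^{\lambda-\mu}$ for some $u\le t^\mu y$. The Bruhat order induces the dominance order on $W\backslash\widetilde W/W$, so the translation part of $u$ lies in the convex hull of $W\mu$. Thus
$$v_j=at^\gamma,\qquad a\in W,\quad\gamma\in\lambda-\mu+\operatorname{Conv}(W\mu).$$
We have $\langle\alpha_i,\mu\rangle=2$, and $|\langle\alpha,\mu\rangle|\le2h-2$ for every root $\alpha$. Hence
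$$\gamma\le\lambda,\qquad\operatorname{depth}(\gamma)\ge\operatorname{depth}(\lambda)-2h\ge0.\tag{8}$$

Write $v_0=a_Pt^{\gamma_P}$. Among the $P$ with $X_{v_0}(b)\neq\emptyset$, let $\mathscr P_b^{\rm top}$ consist of those maximizing $\delta_P+\dim X_{v_0}(b)$. By (F4), this is the same as maximizing $\delta_P+\ell(a_P)+\langle\rho,\gamma_P\rangle$.

**Proof of (i).** For dominant $\gamma$, formula (1) gives $\ell(at^\gamma\cdot t^\mu y)=\ell(at^\gamma)+m$. So each letter $r_j$ must increase the length:
$$\ell(at^\gamma r_1\cdots r_j)=\ell(at^\gamma)+j\qquad(0\le j\le m).\tag{9}$$

Put $p_j=v_jr_1\cdots r_j$. Then $p_m=\tau w\tau^{-1}$ and $p_0=v_0$, and
$$r_jp_jr_j=(r_jv_j)\,r_1\cdots r_{j-1},\qquad p_jr_j=v_j\,r_1\cdots r_{j-1}.$$
The element $r_jv_j$ is always an allowed value of $v_{j-1}$. So by (8), formula (9) applies to both $v_j$ and $r_jv_j$. It gives
$$\ell(r_jp_jr_j)=\begin{cases}\ell(p_j)&\text{if }r_jv_j>v_j,\\\ell(p_j)-2&\text{if }r_jv_j<v_j.\end{cases}$$

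Thus the values of $p_{j-1}$ allowed by (7) are exactly the elements obtained by applying (F1) to $p_j$ and $r_j$. Conjugating by $\tau$ and then applying (F1) for $j=m,\dots,1$ proves (i).

**Proof of (ii).** By (8),
$$\operatorname{depth}(\gamma_P)\ge\langle3\rho,\lambda-\nu(b)\rangle\ge\langle3\rho,\gamma_P-\nu(b)\rangle.$$
Take orbits in (i) and apply Theorem B to each term. ∎

## 6. Proof of Theorem A

We use two basic properties of Lusztig's parametrization.

**(L1)** ([BZ, Props. 3.3, 3.6].) Each reduced word $\mathbf i$ for $w_0$ gives a bijection $\Upsilon_{\mathbf i}:B(\infty)\to\mathbb Z_{\ge0}^L$. The element with coordinates $n$ has weight $-\sum n_j\beta_j^\vee$. The operator $\tilde f_{i_1}$ adds $1$ to $n_1$ and fixes the other coordinates.

**(L2)** ([Lu94, §2], [BZ, Thm. 5.2].) Let $\mathbf x_i(a)$ be the simple root subgroups of the pinned split real group with the root system of $G$. Let $U_v$ be the set of products of elements $\mathbf x_i(a)$, $a>0$, along a reduced word for $v\in W$. It does not depend on the word, and the sets $U_v$ are pairwise disjoint. Changes of Lusztig coordinates are the tropicalizations of changes of coordinates on $U_{w_0}$. Explicitly, if $n=\Upsilon_{\mathbf i}(c)$ and $n'=\Upsilon_{\mathbf i'}(c)$, then
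$$\prod_j\mathbf x_{i_j}(\varepsilon^{n_j})=\prod_j\mathbf x_{i'_j}\bigl(a_j(\varepsilon)\,\varepsilon^{n'_j}\bigr),\tag{10}$$
where each $a_j(\varepsilon)$ has a finite positive limit as $\varepsilon\to0^+$.

The Demazure product $*$ is the associative product on $W$ with $u*s=\max(u,us)$ and $s*u=\max(u,su)$ for simple $s$. The lifting property of the Bruhat order says that
$$v\le u*s\iff\min(v,vs)\le u,\qquad v\le s*u\iff\min(v,sv)\le u.\tag{11}$$

For $c\in B(\infty)$ with coordinates $n$, let $\zeta(c)$ be the Demazure product, in order, of those $s_{i_j}$ with $n_j=0$. The idea of partitioning the canonical basis in this way is due to Lusztig [Lu19]. See Ye [Ye] for a recent study of such partitions and Demazure modules. I claim no novelty for the statement of the next lemma.

**Lemma 4.** *The element $\zeta(c)$ does not depend on $\mathbf i$. Moreover, $c\in B_x(\infty)$ if and only if $xw_0\le\zeta(c)$.*

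*Proof.* For $a>0$ we have $U_v\,\mathbf x_i(a)\subseteq U_{v*s_i}$. (If $vs_i<v$, use a word for $v$ ending in $i$.) So as $\varepsilon\to0^+$, each side of (10) tends to a point of $U_{\zeta(c)}$, with $\zeta(c)$ computed from its own word. Disjointness gives the first claim.

For the second claim, induct on $\ell(x)$. For $x=1$, both conditions say that $n=0$.

Let $x=s_ix'>x'$, and choose $\mathbf i$ with $i_1=i$. By (L1), $c\in B_x(\infty)$ if and only if replacing $n_1$ by some integer in $[0,n_1]$ gives an element of $B_{x'}(\infty)$. Among these replacements, $\zeta$ is largest for the value $0$, where it equals $s_i*\zeta(c)$. By induction, therefore,
$$c\in B_x(\infty)\iff x'w_0\le s_i*\zeta(c).$$
Since $s_ix'w_0=xw_0<x'w_0$, (11) turns this into $xw_0\le\zeta(c)$. ∎

**Proof of Theorem A.** As in [Sa], encode an increasing path $(v_j)$ from $1$ to $x$ by $q_j=v_js_{i_1}\cdots s_{i_j}$. Then $q_0=1$ and $q_L=xw_0$. We have $q_j=q_{j-1}$ at an edge, and $q_j=q_{j-1}s_{i_j}$ elsewhere.

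So the positions without an edge form an arbitrary subword of $\mathbf i$ with product $xw_0$. Since $\mathbf i$ contains a reduced word for $xw_0$, the path is longest exactly when this subword is reduced. This means that $q_j>q_{j-1}$ at every position without an edge.

At an edge we have $v_{j-1}\beta_j=q_j\alpha_{i_j}$. So the label $0$ is allowed there exactly when $q_js_{i_j}>q_j$.

Extend the labels to $n\in\mathbb Z_{\ge0}^L$ by putting $0$ at the positions without an edge. By the last two paragraphs, labeled longest paths are exactly the pairs $(n,(q_j))$ with $q_L=xw_0$, $q_0=1$ and
$$q_{j-1}=\begin{cases}q_j&\text{if }n_j>0,\\\min(q_j,\,q_js_{i_j})&\text{if }n_j=0.\end{cases}$$

Starting from $q_L=xw_0$, this recursion determines all the $q_j$ from $n$. By repeated use of (11), it ends with $q_0=1$ if and only if $xw_0\le\zeta(\Upsilon_{\mathbf i}^{-1}(n))$. By Lemma 4, this says that $n\in\Upsilon_{\mathbf i}(B_x(\infty))$.

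Hence sending $c$ to the unique labeled longest path with label vector $\Upsilon_{\mathbf i}(c)$ is a bijection. It negates weights by (L1). ∎

## 7. A closed formula

This section is not needed for Theorems A–C.

Given $x,y\in W$, choose a reduced expression $yx=s_{j_1}\cdots s_{j_k}$. Let $\epsilon_r=\pm1$ be the change of length from $y^{-1}s_{j_1}\cdots s_{j_{r-1}}$ to $y^{-1}s_{j_1}\cdots s_{j_r}$. Put $D_i^{(1)}=D_i$ and $D_i^{(-1)}=D_i-1$.

**Theorem D.** *Let $w=xt^\lambda y$ and $b=t^\nu$, where $\lambda,\nu\in\Lambda$ satisfy $(*)$. The number of $J_b(F)$-orbits of components of $X_w(b)$ that have the virtual dimension $\frac12(\ell(w)+\ell(yx))-\langle\rho,\nu\rangle$ is*
$$[e^\nu]\;D_{j_1}^{(\epsilon_1)}\cdots D_{j_k}^{(\epsilon_k)}(e^\lambda).$$

*Proof.* Condition $(*)$ makes $\lambda$ dominant regular, so (1) gives $T_w=T_xe^\lambda T_{y^{-1}}^{-1}$. Hence $\chi(T_w)=\chi(T_{y^{-1}}^{-1}T_xe^\lambda)$.

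We have $T_{vs}=T_vT_s^{\pm1}$ according as $vs>v$ or $vs<v$. Therefore
$$T_{y^{-1}}^{-1}T_x=T_{s_{j_1}}^{\epsilon_1}\cdots T_{s_{j_k}}^{\epsilon_k}.$$
(This is Dyer's expression for a Mikado braid; see [DG].) Now $T_{s_i}=zE_i$ and $T_{s_i}^{-1}=z(E_i-1)$. By Lemma 3, $f_w$ has degree at most $k$, and its coefficient of $z^k$ is the stated number. Apply Proposition 2. ∎
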